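# How much more non-locality with less entanglement?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidick and Wehner showed that maximally entangled states of any dimension miss the largest violation of the $I_{3322}$ inequality, by about 0.35%. We determine how large such a gap can be. The largest factor by which a state of local dimension $d$ can outperform all maximally entangled states on a Bell inequality is $\Theta(\sqrt d/\log d)$. With $K$ outcomes the factor is $O(\sqrt K)$, which is optimal up to a logarithm. The previous upper bounds were linear. We also give an explicit inequality with $N$ settings per site whose gap is $\Omega(N^{1/12})$, an exponential improvement in the number of settings.

## I. Introduction

In local dimension $D$, the entropy of entanglement is largest for the state
$$|\Psi_D\rangle=\frac1{\sqrt D}\sum_{j=1}^D|j\rangle|j\rangle .$$
Nevertheless, other states can be better at violating Bell inequalities [1], even if $D$ is unrestricted. Vidick and Wehner [2] proved that every $\Psi_D$ gives $\langle I_{3322}\rangle\le 1/4$, whereas other states reach $0.25087\ldots$ [3]. Liang, Vértesi and Brunner [4] found an example with two settings. It is now known that the supremum of $I_{3322}$ is not attained in finite dimension [5], and that exceeding $1/4$ takes local dimension twelve [6]. Maximally entangled states can also be insufficient for winning a game with certainty [7].

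We ask how much can be lost by using only EPR pairs. A Bell functional is a finite real array $M=(M_{xy}^{ab})$, acting on correlations by $\langle M,p\rangle=\sum M_{xy}^{ab}\,p(ab|xy)$. Let
$$\omega_\psi(M)=\sup\Big|\sum_{x,y,a,b}M_{xy}^{ab}\langle\psi|A_{xa}\otimes B_{yb}|\psi\rangle\Big|,\qquad \omega_{\rm me}(M)=\sup_D\omega_{\Psi_D}(M),$$
where the first supremum is over POVMs. Following [8, 9], we call $\omega_\psi(M)/\omega_{\rm me}(M)$ the *gap*. In the language of games it is a ratio of biases.

The largest known gaps come from two constructions. Junge and Palazuelos [8] obtained a gap of order $\sqrt n/\log n$, with local dimension and number of outcomes about $n$, and with $2^{n^2}$ settings.¹ Regev [9] obtained the same gap with an explicit inequality having $2^n/n$ settings, and asked whether a game with far fewer settings shows the effect. In terms of the number $N$ of settings, both gaps are $O(\sqrt{\log N})$.

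The only general upper bounds we know of are those for the ratio of quantum to classical values. They are $O(d)$ in dimension $d$ [10], $O(K)$ for $K$ outcomes, and $O(N)$ for $N$ settings [8].

¹ We quote the gap as it is reported in [9]. The introduction of [8] states the bound for maximally entangled states as $O(1)$, which we read as referring to the functional divided by $\log n$.

### A. Results

Let $\Delta(\psi)$ be the supremum of the gap over all $M$ with $\omega_{\rm me}(M)>0$. By convexity it suffices to treat pure states. Logarithms are in base two. Our main result gives the exact order of the gap in terms of dimension.

**Theorem 1.** *There are constants $c,C>0$ such that for all $d\ge2$,*
$$c\,\frac{\sqrt d}{\log d}\ \le\ \sup_{\psi\in\mathbb C^d\otimes\mathbb C^d}\Delta(\psi)\ \le\ C\,\frac{\sqrt d}{\log d}.$$
*Moreover, if $M$ has at most $K$ outcomes per measurement, then $\omega_\psi(M)\le(256\sqrt K+3)\,\omega_{\rm me}(M)$ for states of every dimension.*

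The upper bounds are new. They show that the separation of [8, 9] is optimal in dimension, including its logarithm. In the number of settings, however, it can be improved exponentially. Write $\lambda_1\ge\dots\ge\lambda_d\ge0$ for the Schmidt coefficients of $\psi$, with $\sum_i\lambda_i^2=1$.

**Theorem 2.** *Let $n\ge4$ be a power of two and let $k\ge2$. There is an explicit Bell functional $M_{n,k}$, with $n^{k-1}$ settings and $n$ outcomes per site, such that*
$$\omega_{\rm me}(M_{n,k})\le64\,k\,n^{1/k},\qquad \omega_\psi(M_{n,k})\ge2\lambda_1\sum_{i\ge2}\lambda_i$$
*for every $\psi$ of local dimension at most $n$. For $\lambda_1^2=1/2$ and $\lambda_2=\dots=\lambda_n$, the lower bound equals $\sqrt{n-1}$.*

Taking $k=3$ gives a gap $\Omega(N^{1/12})$ with $N=n^2$ settings. Taking $k$ constant and large gives $\Omega(n^{1/2-\epsilon})$ with polynomially many settings. Taking $k=\log n$ gives the optimal order $\sqrt n/\log n$ with $n^{\log n-1}$ settings.

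### B. Individual states

Our bounds also describe each state separately. Put $\sigma(\psi)=\lambda_1\sum_i\lambda_i$.

**Theorem 3.** *Every pure state of local dimension $d\ge2$ satisfies*
$$\frac{\sigma(\psi)}{65\log 2d}\le\Delta(\psi)\le128\,\sigma(\psi)+3 .$$

The lower bound is, up to its constant, already in [8]. The upper bound is new. The quantity $2\log\sigma(\psi)$ is the difference $H_{1/2}-H_\infty$ of two Rényi entropies of the reduced state. It is a form of *entanglement spread*, which also governs the communication needed to produce a state from EPR pairs [11]. Thus the spread determines the advantage of a state over EPR pairs, up to a logarithmic factor.

## II. Simulating with the maximally entangled state

We prove the upper bounds by writing any quantum correlation as a linear combination of maximally entangled ones, with small coefficients. The technical proofs are in the appendices.

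Throughout, $\tau$ is the normalized trace, so that $\langle\Psi_D|A\otimes B|\Psi_D\rangle=\tau(AB^T)$. Inner products are linear in the second argument.

**A norm for correlations.** A family $\alpha=(\alpha_{xa})$ of square matrices is a *sub-measurement* if $\alpha_{xa}\ge0$ and $\sum_a\alpha_{xa}\le I$ for every $x$. Write $\tau(\alpha\beta)$ for the array with entries $\tau(\alpha_{xa}\beta_{yb})$. Let $\omega_{\rm sub}(M)$ be the supremum of $|\langle M,\tau(\alpha\beta)\rangle|$ over sub-measurements of all dimensions. For a complex array $T$, define
$$\|T\|_*=\sup\{|\langle M,T\rangle|:\ \omega_{\rm sub}(M)\le1\}.$$
This norm is invariant under complex conjugation. It does not increase when outcomes are merged, because merging preserves sub-measurements.

**Lemma 4.** *Every quantum correlation $p$ satisfies $|\langle M,p\rangle|\le(4\|p\|_*+3)\,\omega_{\rm me}(M)$.*

We also need families that are not positive. Say that $\alpha$ has *size at most* $\sqrt{s_1s_2}$ if $\alpha_{xa}=v_{xa}^\dagger w_{xa}$ for possibly rectangular matrices satisfying
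$$\sum_a v_{xa}^\dagger v_{xa}\le s_1I,\qquad \sum_a w_{xa}^\dagger w_{xa}\le s_2I\qquad\text{for every }x.$$
Taking adjoints preserves size. The next lemma combines polarization with Tsirelson's construction [12].

**Lemma 5.** *Let $\alpha,\beta$ have sizes at most $s,s'$, and let $\xi_{xa},\eta_{yb}$ be vectors in a Hilbert space.*

1. *$\|\tau(\alpha\beta)\|_*\le16ss'$.*
2. *If the vectors have norm at most one, the array $\tau(\alpha_{xa}\beta_{yb})\langle\xi_{xa},\eta_{yb}\rangle$ has norm at most $32ss'$.*
3. *If $\sum_a\|\xi_{xa}\|\le s$ and $\sum_b\|\eta_{yb}\|\le s'$ for all $x,y$, the array $\langle\xi_{xa},\eta_{yb}\rangle$ has norm at most $32ss'$.*

### A. Step 1: Reduction to cross terms

As in [8], we view $\psi$ as a superposition of maximally entangled states. Let $P_m$ project onto the first $m$ Schmidt vectors, and put $\delta_m=\lambda_m-\lambda_{m+1}\ge0$, with $\lambda_i=0$ for $i>d$. Then $R=\mathrm{diag}(\lambda_i)=\sum_m\delta_mP_m$. Since $p(ab|xy)=\mathrm{Tr}(RA_{xa}RB_{yb}^T)$, we have
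$$p=\sum_{m,n}\delta_m\delta_nT_{mn},\qquad T_{mn}=\big(\mathrm{Tr}(P_mA_{xa}P_nB_{yb}^T)\big)_{xa,yb}.$$
The arrays $T_{mn}$ and $T_{nm}$ are complex conjugates. Hence
$$\|p\|_*\le2\sum_{m\le n}\delta_m\delta_n\|T_{mn}\|_* .\tag{1}$$

### B. Step 2: The cost of a cross term

**Lemma 6.** *There is a constant $C_0$ such that for all $m\le n$:*

*(a) $\|T_{mn}\|_*\le16n$.*

*(b) $\|T_{mn}\|_*\le32Km$ if there are at most $K$ outcomes.*

*(c) $\|T_{mn}\|_*\le C_0\,n\,\dfrac{\log2m}{\log2n}$.*

*Proof of (a) and (b).* We have $T_{mn}=n\,\tau(\alpha\beta)$ on $\mathbb C^n$, with $\alpha_{xa}=(A_{xa}^{1/2}P_m)^\dagger(A_{xa}^{1/2}P_n)$ and $\beta_{yb}=P_nB_{yb}^TP_n$. Both families have size at most one, which gives (a).

The entries of $T_{mn}$ are also the Hilbert–Schmidt inner products of $P_nA_{xa}P_m$ and $P_nB_{yb}^TP_m$. Since $A_{xa}^2\le A_{xa}$,
$$\sum_a\|P_nA_{xa}P_m\|_{\rm HS}\le\sum_a\sqrt{\mathrm{Tr}(P_mA_{xa})}\le\sqrt{Km}.$$
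The same holds for Bob, so Lemma 5(3) gives (b). ∎

Part (c) is the main step and is proved in Appendix B. The simulation uses $n$ bosonic modes in a thermal state. Each outcome is assigned a mode, and acts only when that mode holds about $\log n/\log m$ particles. This event is rare for a given outcome, but it typically occurs for many outcomes. Creating a particle in such a mode has an enhanced amplitude, and this produces the logarithmic saving.

*Proof of the upper bounds in Theorems 1 and 3.* By Lemma 4 it suffices to bound (1). We use summation by parts: $\sum_m\delta_m\phi(m)=\sum_m\lambda_m(\phi(m)-\phi(m-1))$, with $\phi(0)=0$.

Part (a) gives $\|p\|_*\le32(\sum_m\delta_m)(\sum_nn\delta_n)=32\,\sigma(\psi)$, as needed for Theorem 3.

The increments of $\log2m$ are at most $3/m$, and those of $n/\log2n$ are at most $1/\log2n$. Part (c) and Cauchy–Schwarz therefore give
$$\|p\|_*\le6C_0\Big(\sum_{m\le d}\frac{\lambda_m}m\Big)\Big(\sum_{n\le d}\frac{\lambda_n}{\log2n}\Big)\le\frac{6\pi C_0}{\sqrt6}\Big(\sum_{n\le d}\frac1{\log^22n}\Big)^{1/2}=O\Big(\frac{\sqrt d}{\log d}\Big).$$

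Finally put $\lambda(t)=\sum_{n>t}\delta_n=\lambda_{\lfloor t\rfloor+1}$, so that $\int_0^\infty\lambda(t)^2dt=1$. Parts (a) and (b) give
$$\|p\|_*\le64\sum_{m,n}\delta_m\delta_n\min(n,Km)=64\int_0^\infty\lambda(t)\lambda(t/K)\,dt\le64\sqrt K .\qquad∎$$

## III. An inequality with few settings

In Regev's game [9], the settings are all the cosets of the Hadamard code. We keep only the cosets inside a dual BCH code, in the spirit of the short code of [13]. Regev's entropy argument needs fully independent coordinates, so we replace it with a moment argument.

Let $\mathbb F$ be the field with $n$ elements and $\mathrm{tr}:\mathbb F\to\mathbb F_2$ its trace. A setting is $x=(x_2,\dots,x_k)\in\mathbb F^{k-1}$ and an outcome is $a\in\mathbb F$. With $N=n^{k-1}$, define $M_{n,k}$ by
$$f_{xa}(t)=(-1)^{\mathrm{tr}(at+x_2t^3+\dots+x_kt^{2k-1})},\qquad M_{xy}^{ab}=\frac1{N^2}\sum_{t\in\mathbb F\setminus\{0\}}f_{xa}(t)f_{yb}(t).$$

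For uniform $(x,a)$, the signs $f_{xa}(t)$ with $t\ne0$ are unbiased and $2k$-wise independent [14]. Indeed, their product over a set $\Omega$ has mean zero unless $\sum_{t\in\Omega}t^j=0$ for all odd $j<2k$. Squaring extends these equations to all $1\le j\le2k$. The Vandermonde determinant rules this out when $1\le|\Omega|\le2k$.

For a given strategy, put $\hat A_t=\mathbb E_x\sum_af_{xa}(t)A_{xa}$, and define $\hat B_t$ likewise. The value of the strategy is
$$\sum_{t\ne0}\langle\psi|\hat A_t\otimes\hat B_t|\psi\rangle .\tag{2}$$

### A. Step 1: The value of a partially entangled state

We use the strategy of [8]. For each $x$, the vectors $f_{xa}/\sqrt n$ form an orthonormal basis of $\mathbb C^{\mathbb F}$, and both parties measure in these bases. The $(u,v)$ entry of $\hat A_t$ is $\mathbb E_{x,a}f_{xa}(t)f_{xa}(u)f_{xa}(v)$. Independence and $f_{xa}(0)=1$ give
$$\hat A_t=\hat B_t=|0\rangle\langle t|+|t\rangle\langle0| .$$
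Label the Schmidt vectors by elements of $\mathbb F$, giving the first one the label $0$. Then (2) equals $2\lambda_1\sum_{i\ge2}\lambda_i$.

### B. Step 2: The value of the maximally entangled state

For $\psi=\Psi_D$, Cauchy–Schwarz bounds the modulus of (2) by $\big(\sum_t\tau(\hat A_t^2)\sum_t\tau(\hat B_t^2)\big)^{1/2}$. The following lemma therefore completes the proof of Theorem 2.

**Lemma 7.** *For any POVMs in any dimension, $S=\sum_{t\neq0}\hat A_t^2$ satisfies $\tau(S)\le64kn^{1/k}$.*

*Proof.* We first prove a form of the operator Khintchine inequality (compare [15]). Let $Y_t$ be Hermitian with $\sum_tY_t^2\le I$, and put $Z_{xa}=\sum_{t\ne0}f_{xa}(t)Y_t$. We claim that
$$\mathbb E_{x,a}Z_{xa}^{2k}\le(4k)^kI .\tag{3}$$

Only moments of order at most $2k$ occur, so we may take the signs to be fully independent. Let $v$ be a vector-valued function of the signs, with Fourier coefficients $v_\Omega$. Multiplication by $Z$ equals $Z_++Z_+^\dagger$, where $(Z_+v)_\Omega=\sum_{t\in\Omega}Y_tv_{\Omega\setminus t}$. If $v$ has degree less than $k$, Cauchy–Schwarz gives
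$$\|Z_+v\|^2\le k\sum_\Omega\sum_t\|Y_tv_\Omega\|^2\le k\|v\|^2 .$$
The adjoint lowers the degree and so obeys the same bound. Hence $\|Zv\|\le2\sqrt k\|v\|$. Applying this $k$ times to a constant function proves (3).

The operator $S$ may have very large eigenvalues, so we rescale before using (3). Put
$$\gamma=2\sqrt k\,n^{1/(2k)},\qquad G=S+16\gamma^2I,\qquad Y_t=4\gamma\,G^{-1/2}\hat A_tG^{-1/2}.$$
Since $16\gamma^2G^{-1}\le I$, we have $\sum_tY_t^2\le G^{-1/2}SG^{-1/2}\le I$.

Every real $z$ satisfies $z\le\gamma+\gamma^{1-2k}z^{2k}$. We apply this to $Z_{xa}$, using $\sum_aA_{xa}=I$ in the first term and $A_{xa}\le I$ in the second:
$$\begin{aligned}4\gamma\,\tau(S)&=\mathbb E_x\sum_a\tau\big(A_{xa}G^{1/2}Z_{xa}G^{1/2}\big)\\&\le\gamma\,\tau(G)+\gamma^{1-2k}\,n\,\tau\big(G\,\mathbb E_{x,a}Z_{xa}^{2k}\big)\le2\gamma\,\tau(G).\end{aligned}$$
As $\tau(G)=\tau(S)+16\gamma^2$, it follows that $\tau(S)\le16\gamma^2=64kn^{1/k}$. ∎

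*Proof of the lower bounds in Theorems 1 and 3.* A constant functional shows that $\Delta(\psi)\ge1$. For $k=\log n$, Theorem 2 gives $\omega_{\rm me}\le128\log n$. For Theorem 1 with $d\ge4$, choose $d/2<n\le d$. For Theorem 3, choose $d<n\le2d$. This gives $\Delta(\psi)\ge(\sigma(\psi)-1)/(64\log2d)$, which together with $\Delta(\psi)\ge1$ implies the stated bound. ∎

## IV. Conclusion and open questions

An unlimited supply of EPR pairs always achieves an $\Omega(\log d/\sqrt d)$ fraction of the value of any state of local dimension $d$, and this is best possible. A polynomial loss already occurs with polynomially many settings.

Two orders remain undetermined. With $K$ outcomes, the largest gap lies between $\sqrt K/\log K$ and $\sqrt K$, up to constants. With $N$ settings, it lies between $N^{1/12}$ and $N$. In particular, we do not settle Regev's question of whether the random inequality of [8] with only $n$ settings has an unbounded gap.

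## Appendix A: Properties of the norm

*Proof of Lemma 4.* Fix an outcome $o$ of each measurement and set
$$\tilde M_{xy}^{ab}=M_{xy}^{ab}-M_{xy}^{ob}-M_{xy}^{ao}+M_{xy}^{oo}.$$
On a quantum correlation $p$, the last three terms evaluate $M$ on correlations in which at least one party always answers $o$. These are product correlations, so they are attainable with $\Psi_1$. Hence
$$|\langle M,p\rangle-\langle\tilde M,p\rangle|\le3\,\omega_{\rm me}(M).\tag{4}$$

A sub-measurement can be completed to a POVM by enlarging its element $o$. This does not change the value of $\tilde M$, which vanishes when $a=o$ or $b=o$. So (4) gives $\omega_{\rm sub}(\tilde M)\le4\,\omega_{\rm me}(M)$, and therefore $|\langle\tilde M,p\rangle|\le4\|p\|_*\,\omega_{\rm me}(M)$. A second use of (4) finishes the proof. ∎

*Proof of Lemma 5.* Rescale $v$ and $w$ so that $s_1=s_2=s$. Then
$$v^\dagger w=s\sum_{j=0}^3i^{-j}\,\frac{(v+i^jw)^\dagger(v+i^jw)}{4s}.$$
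Each fraction defines a sub-measurement, because its numerator is at most $2v^\dagger v+2w^\dagger w$. Expanding both $\alpha$ and $\beta$ in this way proves (1).

For (2), let $c(\eta)$ be the fermionic creation operators over the finite-dimensional span of the vectors. They satisfy $\|c(\eta)\|=\|\eta\|$ and $\tau(c(\xi)^\dagger c(\eta))=\langle\xi,\eta\rangle/2$. The families $\alpha_{xa}\otimes c(\xi_{xa})^\dagger$ and $\beta_{yb}\otimes c(\eta_{yb})$ have sizes at most $s$ and $s'$, so (1) applies.

For (3), apply (2) to the scalars $\|\xi_{xa}\|$ and $\|\eta_{yb}\|$ and the normalized vectors. ∎

## Appendix B: The logarithmic saving

Here we prove Lemma 6(c). We suppress the settings, since all estimates are uniform in them. Primes on vectors denote Bob's data.

### 1. Preparation

Merging outcomes does not increase the norm, so we may assume that $A_a=\zeta_a\zeta_a^\dagger$ and $B_b^T=\zeta_b'\zeta_b'^\dagger$ have rank one. Put $g_a=P_n\zeta_a\in\mathbb C^n$ and $h_a=P_m\zeta_a\in\mathbb C^m$. Then $T=T_{mn}$ has entries $\langle g_a,g_b'\rangle\langle h_b',h_a\rangle$, and
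$$\sum_ag_ag_a^\dagger\le I,\qquad\sum_ah_ah_a^\dagger\le I .\tag{5}$$

If $\max(m,2)^{20}>n$, then (c) follows from (a). Otherwise we use only (5), so we may assume $m\ge2$ by embedding $\mathbb C$ in $\mathbb C^2$. Let $\nu\ge0$ be the largest integer with
$$m^{\nu+1}\le n^{1/20}.\tag{6}$$
Maximality gives $\nu+1\ge\log n/(40\log m)$.

Put $r_a=\|g_a\|\|h_a\|$, so that $\sum_ar_a\le\sqrt{mn}$. Discard outcomes with $r_a=0$, and write $\hat g_a,\hat h_a$ for the normalized vectors.

Let $\theta=n^{-1/2}$, and call an outcome *heavy* if $\|h_a\|^2>\theta\|g_a\|^2$. The sum of $r_a$ over heavy outcomes is at most $m/\sqrt\theta$. The entries of $T$ are inner products of the vectors $g_a\otimes\bar h_a$ and $g'_b\otimes\bar h'_b$. By Lemma 5(3), the entries involving a heavy outcome form an array of norm at most $64m^{3/2}n^{3/4}=O(n^{7/8})$. We remove them, and assume from now on that both parties satisfy
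$$\|h_a\|^2\le\theta\|g_a\|^2 .\tag{7}$$

### 2. A thermal strategy

Let $\mathcal F=\bigoplus_{L\ge0}\mathrm{Sym}^L(\mathbb C^n)$ be the bosonic Fock space, with number operator $\mathsf N$ and creation operators $\mathsf b^\dagger(g)$. Set $q=1/m$ and consider the thermal state $\rho=(1-q)^nq^{\mathsf N}$.

For a unit vector $g$, let $\Pi_j(g)$ project onto the states with exactly $j$ particles in mode $g$. Its expectation in $\rho$ is $\pi_j=(1-q)q^j$. The operator
$$X(g)=\mathsf b^\dagger(g)\,\Pi_\nu(g)/\sqrt{\nu+1}$$
satisfies $X^\dagger X=\Pi_\nu(g)$ and $XX^\dagger=\Pi_{\nu+1}(g)$. The following claim is proved in Appendix C.

**Claim 8.** *For unit vectors with $\langle g,g'\rangle=u$,*
$$0\le\mathrm{Tr}\big(\rho\,\Pi_j(g)\Pi_j(g')\big)-\pi_j^2\le\pi_j|u|^2,\tag{8}$$
$$\mathrm{Tr}\big(\rho\,X(g)^\dagger X(g')\big)=u\sum_{i\ge0}c_i|u|^{2i}.\tag{9}$$
*The coefficients $c_i\ge0$ depend only on $q$ and $\nu$. They satisfy $\sum_ic_i=\pi_\nu$ and $c_0=(\nu+1)(1-q)\pi_\nu^2$.*

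We work on $(\mathcal F\otimes\mathbb C^m)\oplus\mathcal F$, with the functional
$$\varphi(Y)=\mathrm{Tr}\big[\big((\rho\otimes I/m)\oplus\rho\big)Y\big].$$
This space is the direct sum of the finite-dimensional blocks
$$\mathcal H_L=(\mathrm{Sym}^L\otimes\mathbb C^m)\oplus\mathrm{Sym}^{L+1},\qquad L\ge-1,$$
where $\mathrm{Sym}^{-1}=0$. Because $q=1/m$, the density of $\varphi$ is the scalar $(1-q)^nq^{L+1}$ on $\mathcal H_L$.

All operators below preserve these blocks. On such operators $\varphi$ is twice a convex combination of normalized traces. So $\varphi$ is tracial, and Lemma 5(1) holds for it with constant $32$. Write $\|Y\|_\varphi^2=\varphi(Y^\dagger Y)$.

Let $U_a=X(\hat g_a)\otimes\hat h_a^\dagger$, a partial isometry from the first summand to the second. Put $\alpha_a=r_aU_a$, and define $\beta_b$ in the same way from Bob's vectors. With $u=\langle\hat g_a,\hat g_b'\rangle$, equation (9) gives, entry by entry,
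$$\varphi(\alpha^\dagger\beta)=qc_0\,T+q\sum_{i\ge1}c_i\,T|u|^{2i}.\tag{10}$$
We bound the left side and the higher-order terms separately.

### 3. The norm of the thermal strategy

Factor $\alpha_a=v_a^\dagger w_a$, with $v_a=\|g_a\|U_aU_a^\dagger$ and $w_a=\|h_a\|U_a$. The corresponding sums act on the second and first summand, respectively:
$$V=\sum_av_a^\dagger v_a=\sum_a\|g_a\|^2\,\Pi_{\nu+1}(\hat g_a),\qquad W=\sum_aw_a^\dagger w_a=\sum_a\Pi_\nu(\hat g_a)\otimes h_ah_a^\dagger .$$
Define $V_0$ and $W_0$ by replacing each $\Pi_j(\hat g_a)$ with $\pi_jI$. Then $V_0\le n\pi_{\nu+1}I$ and $W_0\le\pi_\nu I$. By (5), (7) and (8),
$$\|V-V_0\|_\varphi^2\le\pi_{\nu+1}\sum_{a,e}|\langle g_a,g_e\rangle|^2\le n\pi_{\nu+1},$$
$$\|W-W_0\|_\varphi^2\le\frac{\pi_\nu}m\sum_{a,e}|\langle\hat g_a,\hat g_e\rangle|^2\|h_a\|^2\|h_e\|^2\le\frac{\theta\pi_\nu}m\sum_a\|h_a\|^2\sum_e|\langle\hat g_a,g_e\rangle|^2\le\theta\pi_\nu .$$

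Let $E$ be the spectral projector of $V$ above $2n\pi_{\nu+1}$, and $F$ that of $W$ above $2\pi_\nu$. Then
$$\pi_\nu\,\varphi(F)\le\varphi\big(F(W-W_0)\big)\le\sqrt{\varphi(F)}\,\|W-W_0\|_\varphi ,$$
so $\varphi(F)\le\theta/\pi_\nu$. In the same way, $\varphi(E)\le1/(n\pi_{\nu+1})$. Since $\pi_j\ge m^{-j}/2$, both are at most $\varepsilon=2m^{\nu+1}n^{-1/2}$.

The truncated family $\tilde\alpha_a=(I-E)\alpha_a(I-F)$ has size at most
$$\sqrt{2n\pi_{\nu+1}\cdot2\pi_\nu}=2\pi_\nu\sqrt{nq}.$$
It also satisfies $\|\alpha_a-\tilde\alpha_a\|_\varphi\le2r_a\sqrt\varepsilon$ and $\|\tilde\alpha_a\|_\varphi\le\|\alpha_a\|_\varphi\le r_a$. Define $\tilde\beta$ likewise, and write
$$\varphi(\alpha^\dagger\beta)=\varphi(\tilde\alpha^\dagger\tilde\beta)+\varphi\big((\alpha-\tilde\alpha)^\dagger\beta\big)+\varphi\big(\tilde\alpha^\dagger(\beta-\tilde\beta)\big).$$
Apply Lemma 5(1) to the first term and Lemma 5(3) to the other two. This gives
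$$\|\varphi(\alpha^\dagger\beta)\|_*\le128\,nq\pi_\nu^2+128\,mn\sqrt\varepsilon .\tag{11}$$

### 4. The higher-order terms

For $i\ge1$, the entries of $T|u|^{2i}$ factor as
$$\big(r_ar_b'|u|^2\big)\cdot\big(\langle\hat h_b',\hat h_a\rangle\,u|u|^{2i-2}\big).$$
The second factor is an inner product of unit vectors, formed from tensor products of $\hat g,\hat h$ and their complex conjugates.

The first factor is $n\,\tau\big((r_a\hat g_a\hat g_a^\dagger)(r_b'\hat g_b'\hat g_b'^\dagger)\big)$. By (5) and (7), $\sum_ar_a\hat g_a\hat g_a^\dagger\le\sqrt\theta\,I$, and the same holds for Bob. Both families therefore have size at most $\sqrt\theta$, and Lemma 5(2) gives
$$\big\|T|u|^{2i}\big\|_*\le32n\theta=32\sqrt n .\tag{12}$$

Now solve (10) for $T$. Claim 8 gives $\pi_\nu^2/c_0\le2/(\nu+1)$, $1/c_0\le8m^{2\nu}$ and $\sum_ic_i/c_0\le4m^\nu$. With (11) and (12),
$$\|T\|_*\le\frac{256\,n}{\nu+1}+1024\sqrt2\;m^{5(\nu+1)/2}\,n^{3/4}+128\,m^\nu\sqrt n .$$
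By (6), the last two terms are $O(n^{7/8})$, as was the contribution of the heavy outcomes. The first term is $O(n\log m/\log n)$. This proves Lemma 6(c). ∎

## Appendix C: Details of Claim 8

For a matrix $Q$ on $\mathbb C^n$, let $\Gamma(Q)=\bigoplus_LQ^{\otimes L}$ on $\mathcal F$. If $\|Q\|<1$, then
$$\mathrm{Tr}\,\Gamma(Q)=\frac1{\det(I-Q)},\qquad\mathrm{Tr}\big(\Gamma(Q)\mathsf b(g)\mathsf b^\dagger(g')\big)=\frac{\langle g,(I-Q)^{-1}g'\rangle}{\det(I-Q)}.$$
The first of these standard identities follows by triangularizing $Q$. The second follows from cyclicity of the trace, $[\mathsf b(g),\mathsf b^\dagger(g')]=\langle g,g'\rangle$ and $\Gamma(Q)\mathsf b^\dagger(g')=\mathsf b^\dagger(Qg')\Gamma(Q)$.

For small real $z,z'$, put $J=I+(z-1)gg^\dagger$ and $J'=I+(z'-1)g'g'^\dagger$. Then $\Gamma(J)=\sum_jz^j\Pi_j(g)$, and similarly for $J'$. Take $Q=qJ'J$.

Let $Q_2$ be the restriction of $Q$ to a two-dimensional subspace containing $g$ and $g'$. On the orthogonal complement, $Q$ equals $qI$. Direct calculation gives
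$$\mathrm{Tr}\,Q_2=q\big(z+z'+(1-z)(1-z')|u|^2\big),\qquad\det Q_2=q^2zz',\qquad\langle g,Q_2g'\rangle=u(\mathrm{Tr}\,Q_2-q).$$
It follows that
$$\Lambda:=\det(I-Q_2)=(1-qz)(1-qz')-q(1-z)(1-z')|u|^2 .$$
Also $(I-Q_2)^{-1}=\big((1-\mathrm{Tr}\,Q_2)I+Q_2\big)/\Lambda$, so $\langle g,(I-Q)^{-1}g'\rangle=(1-q)u/\Lambda$.

Put $\chi_i(z)=(1-z)^i/(1-qz)^{i+1}$. Expanding in powers of $|u|^2$, we obtain
$$\mathrm{Tr}\big(\rho\,\Gamma(J)\Gamma(J')\big)=\frac{(1-q)^2}\Lambda=(1-q)^2\sum_{i\ge0}q^i|u|^{2i}\chi_i(z)\chi_i(z'),$$
$$\mathrm{Tr}\big(\rho\,\Gamma(J)\mathsf b(g)\mathsf b^\dagger(g')\Gamma(J')\big)=\frac{(1-q)^3u}{\Lambda^2}=(1-q)^3u\sum_{i\ge0}(i+1)q^i|u|^{2i}\frac{\chi_i(z)}{1-qz}\,\frac{\chi_i(z')}{1-qz'}.$$
Since $q\le1/2$, both series converge uniformly in a complex neighbourhood of $z=z'=0$. We may therefore compare coefficients.

The coefficient of $(zz')^j$ in the first identity expresses $\mathrm{Tr}(\rho\,\Pi_j(g)\Pi_j(g'))$ as a power series in $|u|^2$. Its coefficients are positive multiples of squares of real numbers, and its constant term is $\pi_j^2$. Setting $g=g'$ shows that the coefficients sum to $\pi_j$. This proves (8).

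The coefficient of $(zz')^\nu$ in the second identity, divided by $\nu+1$, gives (9), again with $c_i\ge0$. The coefficient of $z^\nu$ in $(1-qz)^{-2}$ is $(\nu+1)q^\nu$, so
$$c_0=(\nu+1)(1-q)^3q^{2\nu}=(\nu+1)(1-q)\pi_\nu^2 .$$
Setting $g=g'$ gives $\sum_ic_i=\pi_\nu$. ∎
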